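\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Enew}{\mathbb{E}_{\mathrm{new}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\what}{\widehat w}
\newcommand{\ho}{\mathrm{ho}}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\ratio}{\operatorname{ratio}}
\newcommand{\argmin}{\operatornamewithlimits{argmin}}

\title{Minimax Calibration in High-Dimensional Binary Classification:\\ Arbitrary Labels and Non-Gaussian Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

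\begin{document}
\maketitle

\begin{abstract}
We study the calibration of a linear classifier $\what^\top x$ fitted by regularized M-estimation from $n$ samples in dimension $d$. Li and Sur constructed an asymptotically calibrated and Bregman-optimal predictor for Gaussian features with known covariance and single-index labels with known link. We remove these assumptions and determine the rate. The features need only be sub-Gaussian with density at most $K^d$, and the law of the label given the features is arbitrary. For smooth strongly convex penalties and $\log n\lesssim d\lesssim n$, a predictor built from leave-one-out scores, with no holdout set, is within $O((nd)^{-1/4}\log n)$ of the Bregman-optimal recalibration in mean absolute error. The same bound holds for its calibration error. No method approaches the optimal recalibration faster than $(nd)^{-1/4}$, even in a Gaussian single-index model. The problem therefore becomes easier as the dimension grows, and the rate is nearly parametric when $d\asymp n$. The reason is that the sampling noise in $\what$ smooths the calibration curve, however rough the label distribution is.
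\end{abstract}

\section{Introduction}

A probabilistic classifier is calibrated if, among the cases to which it assigns probability $p$, a fraction $p$ are positive. Fitted classifiers often lack this property, so their scores are post-processed. Standard methods include Platt scaling \cite{platt}, histogram binning \cite{ze01} and isotonic regression \cite{ze02}. The best possible post-processing, for every Bregman loss at once, is the conditional probability of the label given the score \cite{banerjee}.

One line of theory treats the score as a black box and assumes a holdout set of size $n_\ho$. Calibration alone can then be obtained without distributional assumptions, either by discretizing the output \cite{gupta} or by weakening the metric \cite{rossellini}. Rates for approaching the best post-processing require regularity. Sun, Song and Hero \cite{sun} obtain squared risk $n_\ho^{-2/3}$, up to logarithms, when the optimal map is monotone and Lipschitz. Ciosek et al.\ \cite{ciosek} enforce regularity by perturbing the scores, and obtain fast rates for estimating a calibration error of the perturbed classifier.

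A second line studies linear classifiers with $d$ comparable to $n$, where logistic regression is biased and overconfident \cite{surcandes,bai}. The work closest to ours is that of Li and Sur \cite{lisur}. They prove that \emph{angular calibration} is asymptotically calibrated and Bregman-optimal. Their method needs Gaussian features with known covariance, a single-index model with known link and signal strength, and a holdout set for a sign. It rests on an estimator of Bellec \cite{bellec22}, and their calibration and optimality theorems carry no rate. They leave non-Gaussian features and multi-index labels open. Neither gap is easily closed by a plug-in argument. The link can be estimated under Gaussian features, but the rate in \cite{sawaya} is logarithmic. For non-Gaussian features the score itself need not be asymptotically Gaussian \cite{mai,yaakoubi}.

We show that optimal calibration needs neither a label model nor Gaussian features. Our contributions are as follows. (i) For \emph{every} conditional law of the label, the class densities of the fitted score are smooth at scale $\sqrt{d/n}$ (Theorem~\ref{thm:smooth}). (ii) A predictor that uses no holdout set and no knowledge of the covariance is calibrated and Bregman-optimal at rate $(nd)^{-1/4}\log n$ (Theorem~\ref{thm:main}). (iii) This rate of approach to the optimal map is minimax up to the logarithm (Theorem~\ref{thm:lower}). When a holdout set of size $n$ is available, the minimax squared-loss regret is $(nd)^{-1/2}$ up to logarithms (Theorem~\ref{thm:holdout}). We also estimate the angle of \cite{lisur} at rate $n^{-1/2}$ without the covariance (Proposition~\ref{prop:angle}).

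The main new step is (i). We prove that $\what$ is too spread out to fall in any small set, and that a bounded density in $\R^d$ has rough marginals only along a small set of directions. The second fact is in the spirit of exceptional-set estimates for projections \cite{peres} and of a theorem of Rao and Yehudayoff on the hypercube \cite{rao}. We derive it from Beckner's inequality \cite{beckner}. That training noise acts on the score like a convolution also appears in the asymptotic description of \cite{yaakoubi}. The other ingredients are known: calibrating on cross-validated scores \cite{platt,yadlowsky}, analyzing leave-one-out through stability \cite{bousquet,kale,rad}, and the sinc kernel \cite{davis}.

\section{Setting}\label{sec:setting}

We observe $n\ge2$ i.i.d.\ copies $(x_i,y_i)$ of a pair $(x,y)\in\R^d\times\{0,1\}$. The function $\eta(x)=\PP(y=1\mid x)$ is measurable and otherwise arbitrary. The classifier is
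\begin{equation}\label{eq:erm}
\what=\argmin_{w\in\R^d}\ \frac1n\sum_{i=1}^n\ell_{y_i}(w^\top x_i)+g(w).
\end{equation}
Fix $K\ge2$. Throughout, $d\le Kn$ and $\tau=\sqrt{d/n}$, and $c,C,C_0,\dots$ are positive constants depending only on $K$.

\begin{assumption}\label{as:design}
For some invertible matrix $A$, the vector $z=A^{-1}x$ has a Lebesgue density bounded by $K^d$, and $\E\exp((u^\top z)^2/K^2)\le2$ for all unit vectors $u$.
\end{assumption}

The matrix $A$ is unknown. The assumption covers $N(0,\Sigma)$ with $A=\Sigma^{1/2}$, and vectors $z$ with independent sub-Gaussian coordinates of bounded density. Adding any independent sub-Gaussian vector to $z$ only changes $K$, so Gaussian mixtures with bounded means are covered too. We require no independence of coordinates, centering or thin-shell property.

\begin{assumption}\label{as:loss}
(a) The losses $\ell_0,\ell_1$ are nonnegative and convex with $K$-Lipschitz derivatives. Also $\ell_0(0),\ell_1(0)\le K$ and $\ell_0'(0),-\ell_1'(0)\in[1/K,K]$.
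(b) The function $\theta\mapsto g(A^{-\top}\theta)$ is finite, minimized at $0$, and $K^{-1}$-strongly convex.
(c) This function has a $K$-Lipschitz gradient.
\end{assumption}

Examples are the logistic, squared hinge and squared losses (labels coded $\pm1$), with a ridge penalty and a well-conditioned covariance. This includes the logistic ridge example of \cite{lisur}.

Write $\Enew$ for expectation over a fresh pair $(x,y)$ given the data, and put $S=\what^\top x$. The optimal recalibration map, and the distance to it of a measurable $F:\R\to[0,1]$, are
\[
F_\star(s)=\Enew[y\mid S=s],\qquad \Err(F)=\Enew|F(S)-F_\star(S)|.
\]
As in \cite{lisur}, the calibration error at level $p$ is $\Delta_p(F)=p-\Enew[y\mid F(S)=p]$. We control its average over levels, $\operatorname{ECE}(F)=\Enew|\Delta_{F(S)}(F)|$. For convex $\phi$ on $[0,1]$, let $D_\phi(a,b)=\phi(a)-\phi(b)-\phi'(b)(a-b)$ and
\[
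\Reg_\phi(F)=\Enew D_\phi(\eta(x),F(S))-\inf_{G}\Enew D_\phi(\eta(x),G(S)),
\]
where the infimum is over all measurable $G:\R\to[0,1]$. The Bregman losses of \cite{lisur} take this form on probability vectors $(a,1-a)$.

The model of \cite{lisur} is $x\sim N(0,\Sigma)$ and $\eta(x)=\sigma(w_\star^\top x)$ with $\|w_\star\|_\Sigma=1$. They show that in this model $F_\star$ is the oracle angular predictor
\begin{equation}\label{eq:angular}
F_\star(s)=\E_Z\,\sigma\big(\cos\theta_*\cdot s/\|\what\|_\Sigma+\sin\theta_*\cdot Z\big),\qquad Z\sim N(0,1),
\end{equation}
where $\theta_*$ is the angle between $\what$ and $w_\star$ in the $\Sigma$ inner product.

\section{Introducing leave-one-out Fourier calibration}

Formula \eqref{eq:angular} is a Gaussian convolution, so it is smooth whenever $\sin\theta_*>0$, even if $\sigma$ is not. The formula is not available outside the Gaussian single-index model, but we will see that the smoothness persists. This suggests estimating $F_\star$ from low frequencies only.

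Let $\what_{-i}$ solve \eqref{eq:erm} with the $i$th term deleted and the factor $1/n$ kept, and let $s_i=\what_{-i}^\top x_i$. For real functions $k_0,k_1$, let $\ratio(k_0,k_1)$ be $k_1/(k_0+k_1)$ clipped to $[1/n,1-1/n]$. Where $k_0+k_1\le0$, its value is $1/2$.

\begin{definition}[Fourier predictor]
For $\lambda>0$, let $T=\lambda\sqrt{n/d}$ and
\[
\hat h_b(s)=\frac1n\sum_{i:\,y_i=b}\frac{\sin(T(s-s_i))}{\pi(s-s_i)}\quad(b=0,1),\qquad \hat F=\ratio(\hat h_0,\hat h_1).
\]
The predicted probability at a new point $x$ is $\hat F(\what^\top x)$.
\end{definition}

The frequencies above $T$ are discarded. The next theorem shows that little is lost. Let $\chi_b(t)=\Enew[\one\{y=b\}e^{\mathrm{i}tS}]$.

\begin{theorem}[Automatic smoothness]\label{thm:smooth}
Suppose Assumptions~\ref{as:design} and~\ref{as:loss} hold and $9\le d\le Kn$. There is an event $\cE$ of probability at least $1-e^{-n}$ such that, for $b\in\{0,1\}$ and all $\lambda\ge0$,
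\[
\E\Big[\one_\cE\int_{|t|>\lambda/\tau}|\chi_b(t)|\,dt\Big]\le\frac C\tau\big(e^{-c\lambda^2}+e^{-cd}\big).
\]
\end{theorem}

The proof is in Appendix~\ref{app:smooth}. Up to an exponentially small error, the Fourier transform of the score in each class decays as if Gaussian noise of variance of order $d/n$ had been added. The constants do not depend on $\eta$.

\section{Main Result I: Calibrating optimally without a label model}

\begin{theorem}[Calibration and Bregman optimality]\label{thm:main}
There are $C_*,C$, depending only on $K$, such that the following holds. Suppose Assumptions~\ref{as:design} and~\ref{as:loss} hold, $C_*\log n\le d\le Kn$, and $\lambda\ge\sqrt{C_*\log n}$. Then, for every $\eta$,
\[
\E\Err(\hat F)\le\varepsilon_n:=C\,\frac{\lambda^{3/2}(\log n)^{1/4}}{(nd)^{1/4}}.
\]
In particular, $\lambda=\sqrt{C_*\log n}$ gives $\varepsilon_n=O((nd)^{-1/4}\log n)$. Moreover:
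\begin{enumerate}
\item[(i)] $\E\operatorname{ECE}(\hat F)\le\varepsilon_n$;
\item[(ii)] $\E\Reg_\phi(\hat F)\le(\phi'(1)-\phi'(0))\,\varepsilon_n$ for every convex $\phi\in C^1[0,1]$;
\item[(iii)] for the Kullback--Leibler loss, $\E\Reg_{\mathrm{KL}}(\hat F)\le(1+\log n)\,\varepsilon_n$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:main}. The choice $\lambda=\log n$ requires no knowledge of $K$. It is valid for large $n$ and gives the rate $(nd)^{-1/4}(\log n)^{7/4}$.

Consider the model of \cite{lisur} with $d\asymp n$. By \eqref{eq:angular}, $\hat F$ is within $O(n^{-1/2}\log n)$ of the oracle angular predictor, although it does not use $\Sigma$, $\sigma$ or the signal strength. The same rate of approach to $F_\star$ holds for discontinuous links, for multi-index labels and for labels with no index structure.

Our statement differs from Theorems~3.2 and~4.2 of \cite{lisur} in two further respects. We average $|\Delta_p|$ over levels, whereas they fix $p$. We also assume the curvature bound in Assumption~\ref{as:loss}(c), which they do not. Section~\ref{sec:angle} treats their model without that bound.

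The $n$ refits can sometimes be avoided. The proof shows that the theorem still holds for any scores $\tilde s_i$ with
\begin{equation}\label{eq:approx}
\frac1n\sum_i\E(\tilde s_i-s_i)^2\le Cd/n^2.
\end{equation}
Bellec \cite{bellec26} proves that the left side is $O(1/n)$ for approximate leave-one-out scores, which need a single fit. His result assumes Gaussian features, single-index labels, a strongly convex penalty, and a loss with bounded $1$-Lipschitz derivative. In that setting \eqref{eq:approx} holds when $d\asymp n$.

\section{Main Result II: The rate is minimax optimal}

We next show that the rate cannot be improved, even for Gaussian features and with the help of a holdout set.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $x\sim N(0,I_d)$ with $1\le d\le Kn$, and let Assumption~\ref{as:loss} hold with $A=I$. Every map $\tilde F$ computed from the training data and an independent holdout set of size $n_\ho\le n$ satisfies
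\[
\sup_\eta\E\Err(\tilde F)\ge c\,(nd)^{-1/4}.
\]
If $g$ is a ridge penalty, the supremum may be restricted to $\eta(x)=\sigma(e_1^\top x)$ with $\sigma$ continuous.
\end{theorem}

The proof is in Appendix~\ref{app:lower}. For the squared loss $\phi(a)=a^2$, the regret is $\Reg_{\mathrm{sq}}(F)=\Enew(F(S)-F_\star(S))^2$. Jensen's inequality turns the theorem into the lower bound $c(nd)^{-1/2}$ for this regret. A holdout set suffices to attain that bound up to logarithms.

\begin{theorem}[Fast regret with a holdout set]\label{thm:holdout}
Suppose Assumptions~\ref{as:design} and~\ref{as:loss} hold and $C_*\log n\le d\le Kn$. There is a finite class $\mathcal F$, depending only on $n,d,K$, of clipped ratios of polynomials of degree at most $C\sqrt{n/d}\,\log n$, with the following property. For every $\eta$, the least squares fit $\tilde F\in\mathcal F$ on an independent holdout set of size $n_\ho$ satisfies
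\[
\E\Reg_{\mathrm{sq}}(\tilde F)\le C\Big(\sqrt{\frac nd}\,\frac{(\log n)^2}{n_\ho}+\frac1n\Big).
\]
\end{theorem}

The proof is in Appendix~\ref{app:holdout}. Theorem~5.1 of \cite{lisur} shows that Platt scaling reaches $F_\star$ when the features are Gaussian and the link is probit. Theorem~\ref{thm:holdout} shows that, for $d\asymp n$, a family with $O(\log n)$ parameters does so for every $\eta$. Its regret is $O((\log n)^2/n_\ho)$ for $n_\ho\le n$, compared with $n_\ho^{-2/3}$ for binning a general score under the conditions of \cite{sun}. We make no claim that this fit is computationally efficient.

Finally, neither the lower bound on $d$ nor the density assumption can simply be deleted.

\begin{proposition}\label{prop:nogo}
Let $\tilde F$ be any map computed from the training data.
\begin{enumerate}
\item[(i)] If $d=1$, $x\sim N(0,1)$ and Assumption~\ref{as:loss} holds, then $\sup_\eta\E\Err(\tilde F)\ge1/2$.
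\item[(ii)] Let $x$ be uniform on $\{\pm1\}^d$, let $n$ be odd, and take $\ell_y(s)=\frac12(s-2y+1)^2$ and $g(w)=\frac12\sum_j\mu_jw_j^2$. For almost every $\mu\in[1,2]^d$, we have $\sup_\eta\E\Err(\tilde F)\ge\frac12(1-n2^{-d})$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:rest}. In case (ii) the score determines $x$, so $F_\star(S)=\eta(x)$. A central limit theorem for the score, as suggested in Section~8 of \cite{lisur}, therefore does not by itself identify $F_\star$ for discrete features.

\section{Angle estimation without the covariance}\label{sec:angle}

When the model of \cite{lisur} is known to hold, leave-one-out scores also supply the two inputs of \eqref{eq:angular}, namely $\nu=\|\what\|_\Sigma$ and $\cos\theta_*$. Suppose $\kappa=\E[Z\sigma(Z)]\ne0$, which holds for every nonconstant monotone link. Define
\[
\hat\nu^2=\frac1n\sum_is_i^2,\qquad \hat a=\frac1n\sum_iy_is_i.
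\]
Let $\hat\rho$ be $\hat a/(\kappa\hat\nu)$ clipped to $[-1,1]$, with $\hat\rho=0$ if $\hat\nu=0$.

\begin{proposition}\label{prop:angle}
In the model of \cite{lisur}, suppose $d\le Kn$ and Assumption~\ref{as:loss}(a,b) holds with $A=\Sigma^{1/2}$. Then
\[
\E|\hat\nu^2-\nu^2|+\E\big[\nu^2|\hat\rho-\cos\theta_*|\big]\le\frac{C}{|\kappa|\sqrt n}.
\]
\end{proposition}

The proof, in Appendix~\ref{app:rest}, is a short application of the leave-one-out lemma. When $\nu$ is bounded away from zero, both inputs are estimated at rate $n^{-1/2}$. Neither $\Sigma$ nor a holdout set is used, and nonsmooth penalties such as the elastic net are allowed.

\section{Extensions and future directions}

Several questions remain. Our upper and lower bounds differ by logarithmic factors. We attain the squared-loss rate $(nd)^{-1/2}$ only with a holdout set, and we do not claim that the bounds (i)--(iii) of Theorem~\ref{thm:main} are individually sharp. For arbitrary labels we do not treat nonsmooth penalties, or vector-valued scores such as those of multi-class classification. For discrete features, Proposition~\ref{prop:nogo} shows that a theory with arbitrary labels needs a smaller class of competing maps. Our results are theoretical, and we have not tested the predictor numerically.

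\appendix

\section{Preliminaries}

Replacing $(x,w)$ by $(A^{-1}x,A^\top w)$ leaves all scores unchanged, so we take $A=I$ from now on. Assumption~\ref{as:design} gives $\E(u^\top x)^2\le K^2$ and $\E(u^\top x)^4\le C$ for unit $u$. Hence $\E\|x\|^4\le Cd^2$.

Let $X$ be the $n\times d$ design matrix, and define
\[
\cE=\{\|X\|_{\mathrm{op}}\le C_0\sqrt n\}.
\]
For unit $u$ we have $\E\exp(\|Xu\|^2/K^2)\le2^n$. A union bound over a $1/2$-net of the sphere gives $\PP(\cE^c)\le5^d2^ne^{-C_0^2n/(4K^2)}$. Since $d\le Kn$, we can fix $C_0$ so that this is at most $e^{-n}$.

For $J\subset\{1,\dots,n\}$, let $w_J$ solve \eqref{eq:erm} with the terms in $J$ deleted. Comparing the objective at $w_J$ and at $0$ gives $\|w_J\|^2/(2K)\le g(w_J)-g(0)\le K$. Thus
\begin{equation}\label{eq:norm}
\|w_J\|\le\sqrt2K.
\end{equation}

The next lemma is a version of the usual stability argument \cite{bousquet,kale,rad}. It uses neither the density bound nor Assumption~\ref{as:loss}(c).

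\begin{lemma}\label{lem:loo}
Let $G:\R\times\{0,1\}\to\mathbb C$ satisfy $|G(s,y)|\le1+s^2$ and $|G(s,y)-G(s',y)|\le M(1+|s|+|s'|)|s-s'|$. Then
\[
\E\Big|\frac1n\sum_iG(s_i,y_i)-\Enew G(S,y)\Big|^2\le\frac{C(1+M^2\tau^2)}n.
\]
\end{lemma}

\begin{proof}
Let $j\notin J$ and $w'=w_{J\cup\{j\}}$. The objective defining $w_J$ is $K^{-1}$-strongly convex and has the subgradient $n^{-1}\ell'_{y_j}(w'^\top x_j)x_j$ at $w'$. Therefore
\[
\|w_J-w'\|\le Kn^{-1}|\ell'_{y_j}(w'^\top x_j)|\,\|x_j\|.
\]
The vector $w'$ is independent of $x_j$, and $|\ell_b'(s)|\le K(1+|s|)$. By \eqref{eq:norm} and Cauchy--Schwarz,
\begin{equation}\label{eq:stab}
\E\|w_J-w_{J\cup\{j\}}\|^2\le Cd/n^2=C\tau^2/n.
\end{equation}
For deterministic $w,w'$ of norm at most $\sqrt2K$, Cauchy--Schwarz also gives
\begin{equation}\label{eq:lip}
\E|G(w^\top x,y)-G(w'^\top x,y)|^2\le CM^2\|w-w'\|^2.
\end{equation}

Put $Q(w)=\E G(w^\top x,y)$ and $U_i(w)=G(w^\top x_i,y_i)-Q(w)$. Then $\E|U_i(w_{\{i\}})|^2\le C$. Fix $i\ne j$. The variable $U_i(w_{\{i,j\}})$ does not depend on observation $j$. Both $U_j(w_{\{j\}})$ and $U_j(w_{\{i,j\}})$ have mean zero given all observations other than $j$. The same holds with $i$ and $j$ exchanged, so
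\[
\E\,U_i(w_{\{i\}})\overline{U_j(w_{\{j\}})}
=\E\big[U_i(w_{\{i\}})-U_i(w_{\{i,j\}})\big]\overline{\big[U_j(w_{\{j\}})-U_j(w_{\{i,j\}})\big]}.
\]
Observation $i$ is independent of $(w_{\{i\}},w_{\{i,j\}})$. By Cauchy--Schwarz, \eqref{eq:lip} and \eqref{eq:stab}, the right side has modulus at most $CM^2\tau^2/n$. Hence
\[
\E\Big|\frac1n\sum_iU_i(w_{\{i\}})\Big|^2\le\frac{C(1+M^2\tau^2)}n.
\]
Finally, \eqref{eq:lip} and \eqref{eq:stab} give $\E|Q(w_{\{i\}})-Q(\what)|^2\le CM^2\tau^2/n$ for each $i$. The lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:smooth}}\label{app:smooth}

For $f\in L^1(\R^m)$, write $\hat f(\xi)=\int f(x)e^{\mathrm i\xi^\top x}dx$. We first recall the sharp Hausdorff--Young inequality.

\begin{proposition}[Beckner \cite{beckner}]
Let $k\ge2$ be real and $k'=k/(k-1)$. Then
\[
\|\hat f\|_k\le(2\pi)^{m/k}\big(k'^{\,1/k'}/k^{1/k}\big)^{m/2}\|f\|_{k'}.
\]
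\end{proposition}

Suppose $0\le f\le M$ and $\int f\le1$. Then $\|f\|_{k'}^k\le M$. Since $k'^{\,k-1}\le e$, we obtain
\begin{equation}\label{eq:HY}
\int_{\R^m}|\hat f|^k\le M(2\pi)^m(e/k)^{m/2}\qquad(k\ge2).
\end{equation}
Fourier inversion then bounds the $k$-fold convolution, as in \cite{bobkov}:
\begin{equation}\label{eq:conv}
\|f^{*k}\|_\infty\le M(e/k)^{m/2}\qquad(k=1,2,\dots),
\end{equation}
the case $k=1$ being trivial. We also use that the unit ball of $\R^m$ has volume between $(2/\sqrt m)^m$ and $(2\pi e/m)^{m/2}$.

The key lemma is a small-ball bound for $\what$ that holds at every scale.

\begin{lemma}\label{lem:ball}
Let $d\ge2$. For every $a\in\R^d$ and $r>0$,
\[
\PP(\cE,\ \|\what-a\|\le r)\le(Cr/\tau)^{d-1}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the loss derivatives are not small.} Define $\psi(w)\in\R^n$ by
\[
\psi_i(w)=\min\{|\ell_{y_i}'(w^\top x_i)|,K\}.
\]
On $\cE$ this map is $KC_0\sqrt n$-Lipschitz, and $\|\psi(0)\|\ge\sqrt n/K$. Convexity gives $-s\ell_b'(s)\le-s\ell_b'(0)\le K|s|$, and so $-s\ell_b'(s)\le|s|\min\{|\ell_b'(s)|,K\}$. On $\cE$, strong convexity and the first-order condition yield
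\[
\frac{\|\what\|^2}K\le\what^\top\nabla g(\what)=-\frac1n\sum_i(\what^\top x_i)\,\ell'_{y_i}(\what^\top x_i)\le\frac{C_0}{\sqrt n}\|\what\|\,\|\psi(\what)\|.
\]
Consequently
\[
\sqrt n/K\le\|\psi(\what)\|+KC_0\sqrt n\,\|\what\|\le(1+K^2C_0^2)\|\psi(\what)\|.
\]
Thus $\|\psi(\what)\|\ge4\beta\sqrt n$ on $\cE$, where $4\beta=1/(K+K^3C_0^2)$.

\emph{Step 2: many observations are good.} Put $r_0=2\beta/(KC_0)$. For $r>r_0$ the lemma is trivial with $C\ge\sqrt K/r_0$, because $\tau\le\sqrt K$. So let $r\le r_0$. Write $a=\alpha u$ with $\|u\|=1$, and put $R_0=KC_0/\beta$. Call an observation $(x,y)$ \emph{good} if
\[
|\ell_y'(a^\top x)|\ge\beta\quad\text{and}\quad|u^\top x|\le R_0.
\]
Let $I$ be the set of good indices.

On the event $\mathcal A=\cE\cap\{\|\what-a\|\le r\}$, Step~1 gives $\|\psi(a)\|\ge2\beta\sqrt n$. The entries of $\psi(a)$ are at most $K$, so at least $3\beta^2n/K^2$ of them are at least $\beta$. On $\cE$, at most $C_0^2n/R_0^2=\beta^2n/K^2$ indices have $|u^\top x_i|>R_0$. Hence $|I|\ge c_0n$ on $\mathcal A$, with $c_0=2\beta^2/K^2$.

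On $\cE$, the gradient of the objective in \eqref{eq:erm} is $C_1$-Lipschitz with $C_1=KC_0^2+K$, and it vanishes at $\what$. Let $P$ be the orthogonal projection onto $u^\perp$, and let $\zeta_i=\ell'_{y_i}(a^\top x_i)Px_i$. We conclude that
\begin{equation}\label{eq:incl}
\mathcal A\subset\Big\{|I|\ge c_0n,\ \ \Big\|\sum_i\zeta_i+nP\nabla g(a)\Big\|\le C_1nr\Big\}.
\end{equation}
The event on the right no longer involves $\what$ or $\cE$.

\emph{Step 3: anti-concentration.} Let $m=d-1$. For each $b$, the measure $\PP(x\in\cdot\,,\,y=b)$ has density at most $K^d$, whatever $\eta$ is. Write $x=su+v$ with $v\in u^\perp$. For every Borel set $V\subset u^\perp$,
\[
\PP(1\in I,\ \zeta_1\in V)\le\sum_{b=0,1}\int_{-R_0}^{R_0}\one\{|\ell_b'(\alpha s)|\ge\beta\}\int_{u^\perp}\one\{\ell_b'(\alpha s)v\in V\}K^d\,dv\,ds\le M\operatorname{vol}_m(V),
\]
where $M=4R_0K^d\beta^{-m}\le C^m$.

Let $q=\PP(1\in I)$. If $q=0$, then \eqref{eq:incl} gives $\PP(\mathcal A)=0$. Otherwise, condition on $I$ and on the observations outside $I$. The vectors $\zeta_i$, $i\in I$, are then i.i.d.\ with density at most $M/q$. If $|I|\ge c_0n$, then by \eqref{eq:conv} their sum has density at most $(M/q)(e/(c_0n))^{m/2}$. Markov's inequality gives $\PP(|I|\ge c_0n)\le q/c_0$. So \eqref{eq:incl} yields
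\[
\PP(\mathcal A)\le\frac q{c_0}\cdot\frac Mq\Big(\frac e{c_0n}\Big)^{m/2}\Big(\frac{2\pi e}m\Big)^{m/2}(C_1nr)^m\le\big(Cr\sqrt{n/d}\big)^m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $f$ be the density of $\PP(x\in\cdot\,,\,y=b)$, so that $0\le f\le K^d$ and $\int f\le1$. The function $\hat f$ is $K$-Lipschitz, because $\E|\xi^\top x|\le K\|\xi\|$. With $W=\what/\tau$ we have $\chi_b(t/\tau)=\hat f(tW)$. By symmetry in $t$, it suffices to prove
\begin{equation}\label{eq:goal}
\int_\lambda^\infty H(t)\,dt\le C(e^{-c\lambda^2}+e^{-cd}),\qquad\text{where }H(t)=\E\big[\one_\cE|\hat f(tW)|\big].
\end{equation}

Fix $t>0$, $\delta\in(0,1]$ and $k\ge2$, and put $r=\delta/K$. Consider $N$ points of the set $\{|\hat f|\ge2\delta\}$ that are $2r$-separated. The open balls of radius $r$ around them are disjoint, and $|\hat f|\ge\delta$ on each. By \eqref{eq:HY},
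\[
N\,(2r/\sqrt d)^d\,\delta^k\le(2\pi K)^d(e/k)^{d/2}.
\]
If the family is maximal, the balls of radius $2r$ around its points cover $\{|\hat f|\ge2\delta\}$. By Lemma~\ref{lem:ball}, the probability that $\cE$ holds and $tW$ lies in a given such ball is at most $(2Cr/t)^{d-1}$. Multiplying by $N$ and using $|\hat f|\le1$, we get
\begin{equation}\label{eq:master}
H(t)\le2\delta+t\,\delta^{-k-1}\Big(\frac{C_2\sqrt{d/k}}t\Big)^d.
\end{equation}

Put $B=e^3C_2$ and $t_*=B\sqrt{d/2}$. For $t\le t_*$, take $k=B^2d/t^2\ge2$ and $\delta=e^{-t^2/B^2}$. Then $\delta^{-k-1}\le e^{3d/2}$, and the last factor in \eqref{eq:master} equals $e^{-3d}$. So
\[
H(t)\le2e^{-t^2/B^2}+te^{-3d/2}\qquad(t\le t_*).
\]
For $t>t_*$, take $k=2$ and $\delta=e^{-d/2}(t_*/t)^2$. The last factor now equals $e^{-3d}(t_*/t)^d$. Since $d\ge9$,
\[
H(t)\le2e^{-d/2}(t_*/t)^2+te^{-3d/2}(t_*/t)^{d-6}\le\big(2e^{-d/2}+t_*e^{-3d/2}\big)(t_*/t)^2\qquad(t>t_*).
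\]
Integrating these two bounds gives \eqref{eq:goal}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Take $C_*\ge13$, so that $d\ge9$. By Theorem~\ref{thm:smooth} with $\lambda=0$, both $\chi_0$ and $\chi_1$ are integrable almost surely on $\cE$. Given the data, the law of $S$ restricted to $\{y=b\}$ then has the density
\[
h_b(s)=\frac1{2\pi}\int_\R e^{-\mathrm its}\chi_b(t)\,dt.
\]
Moreover $F_\star=h_1/h$, where $h=h_0+h_1$. Put $R=K^2\sqrt{2\log n}$. We first reduce the problem to density estimation.

\begin{lemma}\label{lem:ratio}
Almost surely on $\cE$, all measurable real functions $k_0,k_1$ satisfy
\[
\Err(\ratio(k_0,k_1))\le\frac3n+2\sum_{b=0,1}\int_{-R}^R|k_b-h_b|.
\]
\end{lemma}

\begin{proof}
Let $k=k_0+k_1$ and $e_b=k_b-h_b$. Define $F$ like $\ratio(k_0,k_1)$, but with clipping to $[0,1]$. The two maps differ by at most $1/n$.

Fix a point where $h>0$. If $k\le0$, then $h|F-F_\star|\le h\le|e_0|+|e_1|$. If $k>0$, then
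\[
k|F-F_\star|\le|k_1-F_\star k|=|(1-F_\star)e_1-F_\star e_0|\le|e_0|+|e_1|.
\]
Since $|h-k|\le|e_0|+|e_1|$, in both cases $h|F-F_\star|\le2(|e_0|+|e_1|)$. Integrate this over $[-R,R]$. By \eqref{eq:norm} and Assumption~\ref{as:design}, the event $|S|>R$ has conditional probability at most $2/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Bias.} Let $h_b^T(s)=(2\pi)^{-1}\int_{-T}^Te^{-\mathrm its}\chi_b(t)\,dt$. Choose $C_*\ge2/c$, with $c$ from Theorem~\ref{thm:smooth}. Since $T=\lambda/\tau$ and $1/\tau\le\sqrt n$, that theorem gives
\begin{equation}\label{eq:bias}
\E\big[\one_\cE\|h_b-h_b^T\|_\infty\big]\le Cn^{-3/2}.
\end{equation}

\emph{Variance.} Let $\hat\chi_b(t)=n^{-1}\sum_i\one\{y_i=b\}e^{\mathrm its_i}$. Then $\hat h_b(s)=(2\pi)^{-1}\int_{-T}^Te^{-\mathrm its}\hat\chi_b(t)\,dt$. Lemma~\ref{lem:loo} with $M=|t|$ gives
\begin{equation}\label{eq:var}
\E|\hat\chi_b(t)-\chi_b(t)|^2\le C(1+t^2\tau^2)/n\le C\lambda^2/n\qquad(|t|\le T).
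\end{equation}
Replacing $s_i$ by $\tilde s_i$ changes $\hat\chi_b(t)$ by at most $|t|\,(n^{-1}\sum_i(\tilde s_i-s_i)^2)^{1/2}$. So \eqref{eq:var} also holds under \eqref{eq:approx}. By Cauchy--Schwarz and Plancherel's identity,
\[
\E\int_{-R}^R|\hat h_b-h_b^T|\le\Big(2R\cdot\frac{2T}{2\pi}\cdot\frac{C\lambda^2}n\Big)^{1/2}\le C\,\frac{\lambda^{3/2}(\log n)^{1/4}}{(nd)^{1/4}},
\]
because $T/n=\lambda/\sqrt{nd}$.

Now apply Lemma~\ref{lem:ratio} on $\cE$, and use $\Err\le1$ on $\cE^c$. The remaining terms total at most $3/n+CRn^{-3/2}+e^{-n}\le C/n$. As $d\le Kn$, this proves $\E\Err(\hat F)\le\varepsilon_n$.

\emph{Consequences.} We have $\Delta_{F(S)}(F)=\Enew[F(S)-F_\star(S)\mid F(S)]$. So Jensen's inequality gives (i).

Conditioning on $S$ gives
\[
\Enew D_\phi(\eta(x),F(S))=\Enew\big[\phi(\eta(x))-\phi(F_\star(S))\big]+\Enew D_\phi(F_\star(S),F(S)).
\]
Hence $\Reg_\phi(F)=\Enew D_\phi(F_\star(S),F(S))$, as in \cite{banerjee}. Part (ii) follows from
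\[
D_\phi(a,b)\le(\phi'(a)-\phi'(b))(a-b)\le(\phi'(1)-\phi'(0))|a-b|.
\]
For (iii), let $b\in[1/n,1-1/n]$ and $a\ge b$. Convexity in $a$ and the inequality $b\log(1/b)\le1-b$ give
\[
\mathrm{KL}(a\|b)\le\frac{a-b}{1-b}\log\frac1b\le(1+\log n)(a-b).
\]
The case $a\le b$ is symmetric.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

We follow Assouad's method \cite{tsybakov}, taking care that the target $F_\star$ depends on the data. We use Pinsker's inequality and the bound $\mathrm{KL}(a\|b)\le10(a-b)^2$ for $b\in[1/8,7/8]$. There are at most $2n$ observations. Let $\gamma=B\tau$, where $B\ge16$ is a constant chosen below. The constants $c,C$ in this proof do not depend on $B$.

\emph{The case $\gamma>1$.} Take $\eta\equiv\frac12\pm\delta$ with $\delta=1/(16\sqrt n)$, so that $F_\star\equiv\frac12\pm\delta$. The two laws of the data have divergence at most $80n\delta^2$, and hence total variation distance at most $1/2$. For every dataset the two errors sum to at least $2\delta$. So one of the two risks is at least $\delta/2$. Since $n<B^2d$, this is at least $(nd)^{-1/4}/(32\sqrt B)$.

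\emph{The case $\gamma\le1$: construction.} Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. Put $\eta_0(x)=\frac14+\frac12\Phi(e_1^\top x)$. Let $L_0$ be the population version of the objective \eqref{eq:erm} under $\eta_0$, and let $w_0$ be its minimizer. The gradient $\nabla L_0$ is $2K$-Lipschitz, and
\[
\nabla L_0(0)=\frac{\ell_1'(0)-\ell_0'(0)}{4\sqrt\pi}\,e_1.
\]
Together with the argument for \eqref{eq:norm}, this gives $c\le\|w_0\|\le\sqrt2K$. Put $u=w_0/\|w_0\|$. For a ridge penalty, $L_0$ is invariant under orthogonal maps fixing $e_1$, so $u=\pm e_1$.

Let $N=\lfloor1/\gamma\rfloor\ge1/(2\gamma)$ and $\delta=1/(B\sqrt{n\gamma})=B^{-3/2}(nd)^{-1/4}$. For $j\le N$ and $\epsilon\in\{\pm1\}^N$, define
\[
b_j(s)=\sin(2\pi s/\gamma)\,\one\{(j-1)\gamma\le s\le j\gamma\},\qquad
\eta_\epsilon(x)=\eta_0(x)+\delta\sum_j\epsilon_jb_j(u^\top x).
\]
Then $\eta_\epsilon\in[1/8,7/8]$. For a ridge penalty, $\eta_\epsilon$ is a continuous function of $e_1^\top x$. Let $\PP_\epsilon$ be the law of the data, and let $\epsilon^j$ be $\epsilon$ with its $j$th sign flipped. Since $\varphi\le0.4$, the divergence between $\PP_\epsilon$ and $\PP_{\epsilon^j}$ is at most $2n\cdot40\delta^2\cdot0.4\gamma=32/B^2$. Their total variation distance is therefore at most $4/B\le1/4$.

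\emph{The direction of $\what$.} Let $L_\epsilon$ be the population objective under $\eta_\epsilon$. The component of $x$ orthogonal to $u$ is centered and independent of $u^\top x$. Since $\nabla L_0(w_0)=0$,
\[
\nabla L_\epsilon(w_0)=\delta\,u\sum_j\epsilon_j\int b_j(s)\,(\ell_1'-\ell_0')(\|w_0\|s)\,s\,\varphi(s)\,ds.
\]
Each $b_j$ integrates to zero, and the factor multiplying it is $C$-Lipschitz on $[0,1]$. Hence $\|\nabla L_\epsilon(w_0)\|\le C\delta N\gamma^2\le C\delta\gamma\le C\tau$.

The gradient of the empirical objective at $w_0$ has mean $\nabla L_\epsilon(w_0)$ and total variance at most $Cd/n$. Strong convexity gives $\E_\epsilon\|\what-w_0\|^2\le C\tau^2=C\gamma^2/B^2$. By Markov's inequality we can fix $B$ so that the event
\[
\mathcal G=\{\|\what-w_0\|\le\|w_0\|\gamma/200\}
\]
satisfies $\PP_\epsilon(\mathcal G)\ge3/4$ for all $\epsilon$. On $\mathcal G$ we have $\what\ne0$, and $v=\what/\|\what\|$ satisfies $\|v-u\|\le\gamma/100$.

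\emph{Separation.} Each $b_j$ is $2\pi/\gamma$-Lipschitz. For $s\in[0,1]$ we have $\Enew[\,|(u-v)^\top x|\mid u^\top x=s]\le2\|u-v\|$. So on $\mathcal G$,
\begin{equation}\label{eq:sep}
\Enew\big[b_j(u^\top x)b_j(v^\top x)\big]\ge\frac{\varphi(1)\gamma}2-\frac{2\pi}\gamma\cdot0.4\gamma\cdot\frac{2\gamma}{100}\ge\frac\gamma{20}.
\end{equation}
Define
\[
\Lambda_j(\epsilon)=\one_{\mathcal G}\,\Big|\Enew\big[(\tilde F(S)-\eta_\epsilon(x))\,b_j(v^\top x)\big]\Big|.
\]
Since $v^\top x$ is a function of $S$, we may replace $\eta_\epsilon(x)$ here by the corresponding $F_\star(S)$. As $\sum_j|b_j|\le1$, the error under $\eta_\epsilon$ is at least $\sum_j\Lambda_j(\epsilon)$.

For every dataset in $\mathcal G$, \eqref{eq:sep} gives $\Lambda_j(\epsilon)+\Lambda_j(\epsilon^j)\ge\delta\gamma/10$. Therefore
\[
\E_\epsilon\Lambda_j(\epsilon)+\E_{\epsilon^j}\Lambda_j(\epsilon^j)\ge\frac{\delta\gamma}{10}\int_{\mathcal G}\min(d\PP_\epsilon,d\PP_{\epsilon^j})\ge\frac{\delta\gamma}{10}\Big(\frac34-\frac14\Big).
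\]
Summing over $j$ and averaging over $\epsilon$, the average risk is at least $N\delta\gamma/40\ge\delta/80$. \qed

\section{Proof of Theorem~\ref{thm:holdout}}\label{app:holdout}

Keep the notation of Appendix~\ref{app:main}, with $\lambda=\sqrt{C_*\log n}$. Then $T\le\sqrt n$. Put $D=\lceil e^2TR+3\log n\rceil$, so that $D\le C\sqrt{n/d}\,\log n$. Let $P_k$ be the Chebyshev polynomials, and let $\mathcal Q$ be the set of polynomials
\[
\sum_{k<D}a_kP_k(s/R),\qquad a_k\in(n^2D)^{-1}\mathbb Z\cap[-n,n].
\]
Define $\mathcal F=\{\ratio(k_0,k_1):k_0,k_1\in\mathcal Q\}$. Then $\log(2|\mathcal F|)\le CD\log n$.

\emph{Approximation.} In the integral defining $h_b^T$, replace $e^{-\mathrm its}$ by its Taylor polynomial of degree $D-1$. This gives a real polynomial whose distance from $h_b^T$ on $[-R,R]$ is at most
\[
\frac T\pi\cdot\frac{(TR)^D}{D!}\le Te^{-D}\le n^{-2}.
\]
The polynomial is bounded on $[-R,R]$ by $T/\pi+n^{-2}\le n/2$, so its Chebyshev coefficients are at most $n$ in absolute value. Rounding them towards zero gives $k_b\in\mathcal Q$ within $2n^{-2}$ of $h_b^T$ on $[-R,R]$. Since $\Reg_{\mathrm{sq}}\le\Err\le1$, Lemma~\ref{lem:ratio} and \eqref{eq:bias} yield
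\[
\E\min_{F\in\mathcal F}\Reg_{\mathrm{sq}}(F)\le C/n.
\]

\emph{Estimation.} Condition on the training data. The variable $V_F=(y-F(S))^2-(y-F_\star(S))^2$ satisfies $|V_F|\le1$. It has mean $\Reg_{\mathrm{sq}}(F)$ and second moment at most $4\Reg_{\mathrm{sq}}(F)$. Let $\bar V_F$ be its holdout average. By Bernstein's inequality and a union bound, with probability at least $1-e^{-t}$,
\[
|\bar V_F-\Reg_{\mathrm{sq}}(F)|\le\tfrac12\Reg_{\mathrm{sq}}(F)+C\,\frac{\log(2|\mathcal F|)+t}{n_\ho}\qquad\text{for all }F\in\mathcal F.
\]
The fit $\tilde F$ minimizes $\bar V_F$. On this event, therefore,
\[
\Reg_{\mathrm{sq}}(\tilde F)\le3\min_{F\in\mathcal F}\Reg_{\mathrm{sq}}(F)+4C\,\frac{\log(2|\mathcal F|)+t}{n_\ho}.
\]
Integrating over $t$ and then over the training data completes the proof. \qed

\section{Proofs of Propositions~\ref{prop:nogo} and~\ref{prop:angle}}\label{app:rest}

\begin{proof}[Proof of Proposition~\ref{prop:nogo}]
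We first show that in both cases the score determines $x$ almost surely, so that $F_\star(S)=\eta(x)$.

In case (i), $\what=0$ requires $\sum_i\ell'_{y_i}(0)x_i=0$. For each of the $2^n$ label patterns this is a null event.

In case (ii), $\what=(X^\top X/n+\operatorname{diag}\mu)^{-1}a$, where $a=n^{-1}\sum_i(2y_i-1)x_i$. Every coordinate of $a$ is nonzero because $n$ is odd. Fix a dataset and a vector $v\ne0$. Then $v^\top\what$ is a rational function of $\mu$. It is not identically zero, since $t\,v^\top\what(t\mu)\to\sum_jv_ja_j/\mu_j$ as $t\to\infty$. There are finitely many datasets and finitely many differences $v$ of points of the cube. So for almost every $\mu$, the score is injective on the cube for every dataset.

Now divide the feature space into $M$ cells of equal probability. Let $\eta$ be constant on each cell, with independent uniform values in $\{0,1\}$. With probability at least $1-n/M$, the test point lies in a cell containing no training point. In that event the conditional expected error is $1/2$. Let $M\to\infty$ in case (i), and take $M=2^d$ in case (ii).
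\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:angle}]
Write $\rho=\cos\theta_*$ and $a=\Enew[yS]$. Regressing $S$ on $w_\star^\top x$ gives $a=\kappa\nu\rho$, and $\Enew S^2=\nu^2$. Lemma~\ref{lem:loo}, applied with $G=ys$ and $G=s^2$, gives
\[
\E|\hat a-a|+\E|\hat\nu^2-\nu^2|\le C/\sqrt n.
\]
Clipping to $[-1,1]$ does not increase the distance to $\rho$, so
\[
\hat\nu|\hat\rho-\rho|\le|\hat a/\kappa-\hat\nu\rho|\le|\hat a-a|/|\kappa|+|\hat\nu-\nu|.
\]
Since $|\hat\rho-\rho|\le2$ and $\nu|\hat\nu-\nu|\le|\hat\nu^2-\nu^2|$, it follows that
\[
\nu^2|\hat\rho-\rho|\le\nu|\hat a-a|/|\kappa|+3|\hat\nu^2-\nu^2|.
\]
Take expectations, using $\nu\le\sqrt2K$ from \eqref{eq:norm} and $|\kappa|\le1$.
\end{proof}

\end{document}
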